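\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}\newcommand{\de}{\delta}\newcommand{\la}{\lambda}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\jb}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Schr\"odinger equations with energy supercritical powers]
{Global existence versus instantaneous blow-up for Schr\"odinger equations with energy supercritical powers and small smooth data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

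\begin{abstract}
We consider the Schr\"odinger equation in $1+n$ dimensions with a non-algebraic, energy supercritical nonlinearity $\pm|u|^{p-1}u$ or $\pm|u|^p$. We prove that all small Schwartz data have global solutions, bounded in a subcritical Lebesgue space, if and only if $s_c<p+3$, where $s_c=n/2-2/(p-1)$. Thus small data global existence holds for all these powers up to dimension $13$, and fails in every dimension $n\ge14$. When $s_c\ge p+3$, the datum $\ep(1-|x|^2)e^{-|x|^2}$ has no such solution on any time interval, for any $\ep>0$, even if the equation is defocusing.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$, $p\ge p_{H^1}:=1+4/(n-2)$, and let $F(u)=\pm|u|^{p-1}u$ or $F(u)=\pm|u|^p$. For $u_0$ in the Schwartz class $\mathcal S(\R^n)$ and small $\ep>0$, we study the Cauchy problem
\begin{equation}\label{eq-NLS}
\left\{
\begin{aligned}
&\cL u:=(i\partial_t+\Delta)u=F(u),\\
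&u(0)=\ep u_0 .
\end{aligned}
\right.
\end{equation}
For such powers the decay of free waves is more than sufficient, and one expects a global solution. This is classical when $F$ is \emph{algebraic}, that is, a polynomial in $u$ and $\bar u$. Otherwise two requirements compete. The scaling $u\mapsto\la^{2/(p-1)}u(\la^2t,\la x)$ preserves the norms of the data in $\dot H^{s_c}$ and $L^{m_c}$, where
\[
s_c=\frac n2-\frac2{p-1},\qquad m_c=\frac{n(p-1)}2,\qquad \frac n2-\frac n{m_c}=s_c .
\]
So the theory in $H^s$ needs $s\ge s_c$, and $s_c$ grows with $n$. But $F$ has only $p$ derivatives at the origin.

The same conflict occurs for the wave equation $\Box u=|u|^p$. There, Shao and Wang \cite{SW} verified the Strauss conjecture for $n\le9$ by working outside $C_tH^{s_c}$, and pointed out that the higher dimensions seem to lie beyond the theory in $H^s$. This raises a basic question: can the limited smoothness of the nonlinearity really destroy small solutions, and if so, exactly when? We answer this question for \eqref{eq-NLS}.

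Let us recall what is known. The theory based on spatial derivatives \cite{CW,NO} covers $s_c<p$, and hence all powers when $n\le7$. Trading two space derivatives for one time derivative, an idea of Kato \cite{Kato} and Tsutsumi \cite{Tsu}, leads to the range $s_c<\min(p+2,2p)$; see \cite{Pecher,FH} and the discussion in \cite{PT}. Cazenave and Naumkin \cite{CN} constructed solutions in all dimensions for a class of data without zeros. To our knowledge, the best result for general data is that of Pineau and Taylor \cite{PT}. For $F(u)=\pm|u|^{p-1}u$, they proved local well-posedness in $H^s$ when
\begin{equation}\label{eq-PT}
s_c<s<\min\Big(p+\frac52,\ 2p+1\Big),
\end{equation}
which covers all powers when $n\le12$. Improving on \cite{CDW}, they also found smooth data with no solution in $C_tH^s$ for $s\ge\max(s_c,p+5/2)$, if $F$ is not algebraic. This says that the solution has limited smoothness. It leaves open whether there is a solution of controlled size, for instance a bounded one.

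We therefore use a notion of solution which involves no derivatives. A \emph{subcritical solution} on an interval $I\ni0$ is a distributional solution of \eqref{eq-NLS} such that
\[
u\in L^\infty(I;L^2\cap L^m)\quad\text{for some }m\in(m_c,\infty].
\]
This class contains the bounded solutions with bounded mass, and the solutions in $L^\infty_tH^s$ with $s>s_c$. Subcritical solutions are unique. Our main result is the following; a more precise version is Theorem \ref{thm-mainv2}.

\begin{thm}\label{thm-main}
Let $n\ge8$ and $p\ge p_{H^1}$, and suppose that $F$ is not algebraic.
\begin{enumerate}
\item If $s_c<p+3$, then for any $u_0\in\mathcal S$ there is $\ep_0>0$ such that, for $0<\ep<\ep_0$, the problem \eqref{eq-NLS} has a unique global subcritical solution. It scatters in $L^2$.
\item If $s_c\ge p+3$, let $u_0\in\mathcal S$ be real and radial, with a simple zero on some sphere. Then for any $\ep>0$ and any $T>0$, the problem \eqref{eq-NLS} has no subcritical solution on $[0,T]$.
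\end{enumerate}
The second case occurs exactly when $n\ge14$ and $p\in[p_-,p_+]$, where
\[
p_\pm=\frac{n-4\pm\sqrt{(n-8)^2-32}}4 .
\]
\end{thm}

In particular, small data global existence holds for all $p\ge p_{H^1}$ if and only if $n\le13$. For $n=14$ the exceptional interval is $[2,3]$.

\begin{rem}
For the defocusing nonlinearity $|u|^{p-1}u$, global weak solutions with finite mass and energy exist by compactness. In case (2), each of them is unbounded in $L^m$ on $[0,T]$, for all $m>m_c$ and $T>0$. Finite time blow-up for defocusing supercritical equations was discovered in \cite{MRRS}, for large data. The mechanism here is different: it acts at once and at any amplitude.
\end{rem}

\begin{rem}
Theorem \ref{thm-mainv2} also shows that small solutions are bounded if $n<2p+6$, while the data in (2) have no bounded subcritical solution if $n>2p+6$. The latter case includes the energy critical equation for $n\ge10$. We do not treat local existence for large data, and we make no claim about the wave equation.
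\end{rem}

We end the introduction with the idea of the proof. Take $\ep=1$. For short times and high frequencies one expects
\[
u\approx\Delta^{-1}F(u_0)+e^{it\Delta}\big(u_0-\Delta^{-1}F(u_0)\big).
\]
The first term has a singularity of order $p+2$ on the zero set of $u_0$. It accounts for the number $p+5/2$ in \eqref{eq-PT}, but it is bounded. The second term carries the opposite singularity, which propagates. If the zero set is a sphere, its part of frequency $\mu$ reaches the center at time $t\sim1/\mu$, with amplitude $\mu^{n/2-p-3}$. For linear equations, such focusing is known as the Pinsky phenomenon \cite{Pinsky,Taylor}. Comparison with the critical amplitude $\mu^{2/(p-1)}$ gives the threshold $s_c=p+3$.

Both halves of the theorem come from one regularity estimate. As in \cite{SW}, we give up $C_tH^{s_c}$. We measure parabolic regularity in time weighted spaces $L^\infty_tL^r_x$, of the kind used by Strauss \cite{Strauss}, with $r$ slightly below $2n/(n-2)$. There are two main steps.

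First, no zero set focuses more strongly than a sphere (Lemma \ref{lem-key}). To see this, we write the Schr\"odinger group in terms of the wave group, and show that each point sees the singular wave at only a few times. This uses o-minimality, which was applied to oscillatory integrals in a related way in \cite{BGZZ}.

Second, the zeros of $u$ at later times emit weaker waves (Lemma \ref{lem-comm}). For $p\le2$ this lies beyond the chain rule. In the spirit of \cite{BM}, we gain from the smallness of the set where $F(u)$ is singular. We also use the equation, which forces $|\Delta u|\approx|\partial_tu|$ near a zero of $u$. This removes the restriction $s_c<2p+1$ of \eqref{eq-PT}.

\section{Preliminary estimates}

From now on $n\ge8$, $p\ge p_{H^1}$, and $m\in(m_c,\infty]$ is fixed. We choose $\beta>1$ close to $1$, then $\de<1$ close to $1$, and define $r,m_0,m_1$ by
\[
\frac1r=\frac12-\frac\de n,\qquad
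\frac1{r'}=\frac{p-1}{m_0}+\frac1r=\frac{p-\beta}{m_1}+\frac\beta r .
\]
Then $m_1>m_0>m_c>r$, and $m_1\to m_c$ as $\beta,\de\to1$. Since $p-1>1/(2n+2)$, we can arrange that
\begin{gather}
\beta\le1+\frac{\min(1,p-1)}{p+2},\qquad
\beta(p+2)\le\begin{cases}2p,&p>2,\\ 2p+1-\frac1{2n+2},&p\le2,\end{cases}\tag{C1}\label{C1}\\
m_1<m,\qquad \de\ge\frac n{n+1},\qquad p\de>1,\qquad \beta(p+2)+\de>p+3.\tag{C2}\label{C2}
\end{gather}

\subsection{Dispersive estimates}
Put
\[
\|u\|_{Y_q}=\sup_{t\in\R}\jb t^\de\|u(t)\|_{L^q},\qquad
\cG G(t)=-i\int_0^te^{i(t-t')\Delta}G(t')\,dt'.
\]
The dispersive estimate and the inequalities $\de<1<p\de$ give
\begin{equation}\label{eq-disp}
\|e^{it\Delta}f\|_{L^r}\lesssim|t|^{-\de}\|f\|_{L^{r'}},\qquad
\|\cG G\|_{Y_r}\lesssim\sup_t\jb t^{p\de}\|G(t)\|_{L^{r'}} .
\end{equation}
We combine this with H\"older's inequality in the form
\begin{equation}\label{eq-holder}
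\big\||u|^{p-1}v\big\|_{L^{r'}}\le\|u\|_{L^{m_0}}^{p-1}\|v\|_{L^r}.
\end{equation}
In particular, a solution in $L^\infty_t(L^2\cap L^m)$ has $F(u)\in L^\infty_tL^{r'}$, and it satisfies $u=\ep e^{it\Delta}u_0+\cG F(u)$.

Fix a real even function $\psi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. The letters $\la,\nu\ge1$ and $\mu\ge2$ denote powers of $2$. Set
\begin{gather*}
P_{\le\mu}=\psi(-\Delta/\mu^2),\qquad P_\mu=P_{\le\mu}-P_{\le\mu/2},\qquad \tP_\mu=P_{\le4\mu}-P_{\le\mu/4},\\
Q_{\le\mu}=\psi(D_t/\mu^2),\qquad Q_\mu=Q_{\le\mu}-Q_{\le\mu/2}.
\end{gather*}
Then $\tP_\mu P_\mu=P_\mu$, and $Q_\mu=P_\mu$ on free solutions. The norm of $e^{it\Delta}\tP_\mu$ on any $L^q$ is $O(\jb{\mu^2t}^n)$. Our measure of regularity is
\[
\|u\|_\sigma=\|u\|_{Y_r}+\sup_\mu\mu^\sigma\big(\|P_\mu u\|_{Y_r}+\|Q_\mu u\|_{Y_r}\big).
\]

The symbol of $\cL$ has size $\mu^2$ on the spectra of $P_\mu Q_{\le\mu/4}$ and $P_{\le\mu/4}Q_\mu$. By Bernstein's inequality we get, for $r'\le q\le r$,
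\begin{align}
\|P_\mu Q_{\le\mu/4}u\|_{Y_r}&\lesssim\mu^{\frac nq-\frac nr-2}\|P_\mu\cL u\|_{Y_q},\label{eq-ell1}\\
\|(1-\tP_\mu)Q_\mu u\|_{Y_r}&\lesssim\mu^{\frac nq-\frac nr-2}\|Q_\mu\cL u\|_{Y_q}.\label{eq-ell2}
\end{align}
For the spatial frequencies $\nu\ge8\mu$ in \eqref{eq-ell2}, apply \eqref{eq-ell1} to $Q_\mu u$ and sum, using $n/q-n/r\le2\de<2$.

\subsection{Key linear estimate}

\begin{lem}\label{lem-key}
For any $u_0\in\mathcal S$ and $\eta>0$, we have
\[
\|e^{it\Delta}P_\mu F(u_0)\|_{Y_r}\lesssim\mu^{\de-1-p+\eta}.
\]
\end{lem}

\begin{proof}
We use a partition of unity on unit cubes, the homogeneity of $F$ and the decay of $u_0$. It then suffices to treat $f=\chi F(v)$, where $\chi\in C_c^\infty((-1,1)^n)$ is fixed and $v$ ranges over a bounded subset of $C^\infty([-1,1]^n)$. We may allow a loss $\mu^{C\eta}$. Fix a large number $N$, and call errors of size $O(\mu^{C-N})$ negligible. Here $C$ depends only on $n$ and $p$. All kernels below decay rapidly for $|x|\gg\mu$, so that negligible pointwise errors are also negligible in $L^q$.

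\textbf{Approximation.} Divide $[-1,1]^n$ into cubes of side about $\mu^{-\eta}$, and replace $\chi$ and $v$ on each cube by Taylor polynomials of high degree. Cover $\{z\in\C:\mu^{-N}\le|z|\lesssim1\}$ by $O(\mu^{2\eta}\log\mu)$ disjoint squares of side about $\mu^{-\eta}|z|$. Replace $F$ by a Taylor polynomial of high degree on each square, and by $0$ elsewhere. This gives
\begin{equation}\label{eq-approx}
\Big\|f-\sum_jf_j\Big\|_{L^\infty}\lesssim\mu^{-N},
\end{equation}
with $O(\mu^{C\eta})$ terms. The $f_j$ are uniformly bounded, and their complexity, as defined in the Appendix, is bounded in terms of $n$, $N$ and $\eta$.

\textbf{Size of $P_\mu f$.} We claim that for $1\le q<\infty$ and any ball $B$ of radius $L\in[\mu^{-1},\infty]$,
\begin{equation}\label{eq-size}
\|P_\mu f\|_{L^q(B)}\lesssim\mu^{-p-\frac1q+C\eta}\min(1,L)^{\frac{n-1}q}.
\end{equation}
Write $P_\mu=\sum_{k=1}^nb_k(D/\mu)\phi(D_k/\mu)$, with $b_k\in C_c^\infty(\R^n)$ and $\phi\in C_c^\infty(\R\setminus\{0\})$. The derivatives of $F$ of order $\lceil p\rceil-1$ are H\"older continuous with exponent $p+1-\lceil p\rceil\in(0,1]$. Hence $|\phi(D_k/\mu)f|\lesssim\mu^{-p}$. By Lemma \ref{lem-tame} and \eqref{eq-approx}, on each line in the direction $e_k$ this function is negligible outside $O(\mu^{C\eta})$ intervals of length $\mu^{\eta-1}$. This proves \eqref{eq-size}.

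For $|t|\ge1$, the lemma follows from \eqref{eq-disp} and \eqref{eq-size} with $q=r'$. For $|t|\le\mu^{\eta-2}$ it follows from \eqref{eq-size} with $q=r$, since $1/r\ge1-\de$. So assume $\mu^{\eta-2}\le|t|\le1$, and set $L=8\mu|t|$.

\textbf{The associated wave.} Let $w(\rho,x)=\cos(\rho|D|)P_\mu f(x)$. We claim that for each $x$, the function $w(\cdot,x)$ is negligible on $[-2L,2L]$ outside a set of measure $O(\mu^{C\eta-1})$.

By \eqref{eq-approx} we may replace $f$ by one $f_j$, and we may take $\rho>0$. The kernel of $\cos(\rho|D|)P_\mu$ is radial, and for every $K$ it is
\begin{equation}\label{eq-kernel}
O\big(\mu^n(1+\mu\big||y|-\rho\big|)^{-K}\big).
\end{equation}
Thus $w(\rho,x)=\cos(\rho|D|)P_\mu f^\#(0)$, where $f^\#(y)$ is the mean of $f_j$ over the sphere with center $x$ and radius $|y|$. Suppose that $\rho$ is at distance at least $d=\mu^{\eta-1}$ from the finite set given by Lemma \ref{lem-tame}. Then $|\nabla^kf^\#|\lesssim d^{-k}$ for $k\le K$ on the shell $||y|-\rho|\le d/2$. Cut $f^\#$ off smoothly to this shell. The part in the shell contributes $O(\mu^C(\mu d)^{-K})$ because of $P_\mu$, and the rest does so because of \eqref{eq-kernel}. Taking $K$ large proves the claim.

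\textbf{Conclusion.} We have
\[
e^{-it|\xi|^2}=(4\pi it)^{-1/2}\int_\R e^{i\rho^2/4t}\cos(\rho|\xi|)\,d\rho .
\]
For $|\xi|\le2\mu$, inserting the factor $\psi(\rho/L)$ causes an error $O((\mu^2|t|)^{-K})$, by non-stationary phase. So the claim and H\"older's inequality in $\rho$ give, up to negligible errors,
\[
\|e^{it\Delta}P_\mu f\|_{L^r}\lesssim|t|^{-\frac12}\mu^{-\frac1{r'}+C\eta}\|w\|_{L^r([-2L,2L]\times\R^n)}.
\]
By \eqref{C2}, $r\ge2(n+1)/(n-1)$. The estimate of Strichartz \cite{Str} for the wave equation, together with Bernstein's inequality, yields
\[
\|\cos(\rho|D|)\tP_\mu h\|_{L^r(\R^{1+n})}\lesssim\mu^{\de-\frac1r}\|h\|_{L^2}.
\]
By \eqref{eq-kernel}, which also holds for $\tP_\mu$, we can localize this estimate to boundedly overlapping balls $B$ of radius about $L$. With \eqref{eq-size} we obtain, again up to negligible errors,
\[
\|w\|_{L^r([-2L,2L]\times\R^n)}
\lesssim\mu^{\de-\frac1r}\|P_\mu f\|_{L^2}^{\frac2r}\sup_B\|P_\mu f\|_{L^2(B)}^{1-\frac2r}
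\lesssim\mu^{\de-\frac1r-p-\frac12+C\eta}L^{\frac12},
\]
because $(n-1)(\frac12-\frac1r)\ge\frac12$. As $L=8\mu|t|$, the lemma follows.
\end{proof}

\subsection{Nonlinear estimates}
In this subsection we assume that $u\ne0$ and
\begin{equation}\label{eq-hyp}
0<\sigma<p+2,\qquad\|u\|_\sigma+\|u\|_{Y_m}\le A .
\end{equation}
We use the parabolic length $|Z|=|t|^{1/2}+|x|$ of $Z=(t,x)$. Likewise, $t$ counts twice in the degree of a polynomial and in the order $|\alpha|$ of a space-time derivative.

Write $u=\sum_\nu u^\nu$, where $\sum_{\nu\le\la}u^\nu=P_{\le\la}Q_{\le\la}u$, and put
\[
U_\nu=\nu^{n+2}(1+\nu|\cdot|)^{-n-10}*|u^\nu|,\qquad g_s=\sum_\nu\nu^sU_\nu .
\]
Then $|\partial^\alpha u^\nu|\lesssim\nu^{|\alpha|}U_\nu$, and $U_\nu(Z)\approx U_\nu(Z')$ if $|Z-Z'|\lesssim1/\nu$. In particular, $U_\nu$ obeys Bernstein's inequality. This and interpolation give
\begin{equation}\label{eq-g}
\|g_0\|_{Y_{m_0}}+\|g_0\|_{Y_{m_1}}\lesssim A,\qquad
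\|g_s\|_{Y_q}\lesssim A\quad\text{if }q\ge r,\ s+\frac nr-\frac nq<\sigma .
\end{equation}
The function $s\mapsto g_s$ is increasing and logarithmically convex.

Where $g_k(Z)<\infty$, termwise differentiation defines $\partial^\alpha u(Z)$ for $|\alpha|\le k$, and hence the Taylor polynomial $\cT^k_Z$ of degree $k$ at $Z$. If $d=|Z-Z'|$ and $|\alpha|\le k$, then
\begin{equation}\label{eq-taylor}
|\partial^\alpha(u-\cT_Z^k)(Z')|\lesssim d^{k-|\alpha|}\sum_\nu\nu^k\min(1,\nu d)\big(U_\nu(Z)+U_\nu(Z')\big).
\end{equation}
To see this, apply Taylor's formula to $u^\nu$ when $\nu d\le1$, and estimate each term separately when $\nu d>1$.

Fix $s\in(0,\sigma)$, $\mu$ and $Z$. For $W=(t',x')$ we set
\[
Z'=Z+\Big(\frac{t'}{\mu^2},\frac{x'}\mu\Big),\qquad
\bar g_s=g_s(Z)+g_s(Z'),\qquad
\theta=\frac1\mu\Big(\frac{g_s(Z)}{g_0(Z)}\Big)^{1/s},
\]
and define $\bar g_0$ in the same way. We write $\preceq$ for an inequality that holds up to a factor $C(1+|W|)^C$. Let $\cT(W)=\cT_Z^{\lfloor s\rfloor}(Z')$ if $\theta\le1$, and $\cT=0$ if $\theta>1$. Logarithmic convexity gives $\mu^{-|\alpha|}|\partial^\alpha u(Z)|\lesssim g_0(Z)\theta^{|\alpha|}$ for $|\alpha|\le s$. Together with \eqref{eq-taylor}, this shows in both cases that
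\[
|u(Z')-\cT|\preceq\bar g_0\gamma,\qquad
|\cT-u(Z)|\preceq\bar g_0\gamma^{1/\max(1,s)},\qquad
\gamma:=\min\Big(1,\frac{\mu^{-s}\bar g_s}{\bar g_0}\Big).
\]
The real derivative $F'$ is homogeneous of degree $p-1$, and locally H\"older continuous with exponent $\min(1,p-1)$. By the first condition in \eqref{C1}, we get
\begin{align}
|F(u(Z'))-F(\cT)|&\preceq\mu^{-s}\bar g_0^{p-1}\bar g_s,\label{eq-F1}\\
|F(u(Z'))-F(\cT)-F'(u(Z))(u(Z')-\cT)|&\preceq\mu^{-\beta s}\bar g_0^{p-\beta}\bar g_s^\beta.\label{eq-F2}
\end{align}

If $\theta\le1$, then $F(\cT)=g_0(Z)^p\Phi(\theta^2t',\theta x')$, where $\Phi$ is the composition of $F$ with a polynomial with bounded coefficients. In the ordinary H\"older sense, $\Phi$ has smoothness $p$ and $\partial_t\Phi$ has smoothness $p-1$, with polynomially growing bounds. So if $\phi$ is a Schwartz function of $x'$, or of $t'$, all of whose moments vanish, then
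\begin{equation}\label{eq-main}
\begin{gathered}
\Big|\int\phi(x')F(\cT(0,x'))\,dx'\Big|\lesssim g_0^p\theta^p,\qquad
\Big|\int\phi(t')F(\cT(t',0))\,dt'\Big|\lesssim g_0^p\theta^{2p},\\
\Big|\int\phi(x')\big[F(\cT(t',x'))-F(\cT(0,x'))\big]dx'\Big|\lesssim g_0^p\theta^{p+1}\jb{t'}^C .
\end{gathered}
\end{equation}
These integrals vanish if $\theta>1$.

\begin{lem}\label{lem-chain}
Assume \eqref{eq-hyp}. Let $s>0$, $0\le b\le2\de$, $s+b<\sigma$ and $1/q=1/r'-b/n$. Then
\begin{align}
\|P_\mu F(u)(t)\|_{L^q}&\lesssim A^p\mu^{-s}\jb t^{-p\de}&&\text{if }s\le p,\label{eq-chainP}\\
\|Q_\mu F(u)(t)\|_{L^q}&\lesssim A^p\mu^{-s}\jb t^{-p\de}&&\text{if }s\le2p,\label{eq-chainQ}\\
\|\tP_\mu[F(u(t))-F(u(0))]\|_{L^q}&\lesssim A^p\mu^{-s}\jb{\mu^2t}^C&&\text{if }s\le p+1.\label{eq-chainM}
\end{align}
If moreover $\sigma>p+1+\de$ and $u(0)\in\mathcal S$, then for large $N$, as $\mu\to\infty$,
\begin{equation}\label{eq-littleo}
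\int_\R\jb{\mu^2t}^{-N}\|\tP_\mu[F(u(t))-F(u(0))]\|_{L^2}\,dt=o(\mu^{-p-3}).
\end{equation}
\end{lem}

\begin{proof}
Write each projection as an integral in $x'$ or $t'$, and use \eqref{eq-F1} and \eqref{eq-main}. Under the stated restrictions on $s$, the terms in \eqref{eq-main} are controlled by $g_0^p\theta^s=\mu^{-s}g_0^{p-1}g_s$. Now use \eqref{eq-g} and the inequalities of Minkowski and H\"older, with $g_0$ in $L^{m_0}$ and $g_s$ in $L^{\tilde q}$, where $1/\tilde q=1/r-b/n>0$. This proves the first three estimates.

For \eqref{eq-littleo}, take $b=\de$, $p+1<s<\sigma-\de$ and $Z=(0,x)$. The error \eqref{eq-F1} contributes $O(\mu^{-2-s})$. Since $g_s\ge g_0$, the last integral in \eqref{eq-main} is at most $C\mu^{-p-1}\jb{t'}^Cg_0^{p-1}g_s(0,x)$, and $g_0^{p-1}g_s(0,\cdot)\in L^2$. For fixed $(t',x)$ this integral is in fact $o(\mu^{-p-1})$, for almost every $x$. Indeed, it decays rapidly if $u(0,x)\ne0$, since $F$ is smooth away from $0$. It is $O(\mu^{-2p})$ if $u(0,x)=0$ and $\nabla u(0,x)=0$. The other points $x$ form a null set. Dominated convergence completes the proof.
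\end{proof}

The restriction $s\le2p$ in \eqref{eq-chainQ} is too strong for us when $p\le2$. We now remove it for solutions, after linearization and integration in time. To include approximate solutions, let $\Pi=\kappa P_{\le M}$, where $0\le\kappa\le1$, $1\le M\le\infty$ and $P_{\le\infty}=1$. No constant will depend on $\kappa$ or $M$.

\begin{lem}\label{lem-comm}
Assume \eqref{eq-hyp}, and suppose that $\cL u=\Pi F(u)$ on $I\times\R^n$ for an interval $I\ni0$. Let $R_\mu=Q_\mu F(u)-F'(u)Q_\mu u$. Then for $\sigma'<\beta\sigma$ and $t\in I$,
\[
\|\cG\Pi\tP_\mu R_\mu(t)\|_{L^r}\lesssim(A^p+A^{p^2})\mu^{-\sigma'}\jb t^{-\de}.
\]
\end{lem}

\begin{proof}
We may assume $\mu\lesssim M$, since otherwise $\Pi\tP_\mu=0$. Choose $s\in(0,\sigma)$ with $\beta s>\sigma'$, and put $H=g_0^{p-\beta}g_s^\beta$. By \eqref{eq-g},
\begin{equation}\label{eq-H}
\|H(t)\|_{L^{r'}}\lesssim A^p\jb t^{-p\de}.
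\end{equation}
Let $\mu^2\phi(\mu^2t)$ be the kernel of $Q_\mu$. It is real and even, and it annihilates polynomials. By \eqref{eq-F2} and \eqref{eq-disp}, we may replace $R_\mu$ by
\[
\cN(Z)=\int\phi(t')F(\cT(t',0))\,dt'.
\]
If $\beta s\le2p$, then $|\cN|\lesssim\mu^{-\beta s}H$ by \eqref{eq-main}, and we are done.

Assume $\beta s>2p$. By \eqref{C1} we then have $p\le2$, $2<s<4$, and $\varsigma:=\beta s/p\in(2,3)$. Also $g_2^p\le g_\varsigma^p\le H$. Now $\cT(t',0)$ is either $0$ or $u(Z)+t'\mu^{-2}u_t(Z)$. Expanding $F$ at $u(Z)$ when $|u|>\mu^{-2}|u_t|$, we find for every $K$ that
\begin{equation}\label{eq-N}
|\cN|\lesssim(\mu^{-2}|u_t|)^p\big(1+\mu^2|u|/|u_t|\big)^{-K}.
\end{equation}
In particular $|\cN|\lesssim H$, so we may take $\mu$ large. Fix a small $\eta>0$ and put $\rho=\mu^{\eta-1}$. It suffices to obtain the factor $\mu^{C\eta-\beta s}$.

\textbf{Reduction to the zeros of $u$.} Let $E$ be the set of points of $I\times\R^n$ at which
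\begin{equation}\label{eq-E}
|u_t|>\mu^{\eta+2-\varsigma}g_\varsigma,\qquad|u|\le\rho^2|u_t|,\qquad|\cL u|\le\tfrac12|u_t|.
\end{equation}
If one of the first two conditions fails, then $|\cN|\lesssim\mu^{p\eta-\beta s}H$ by \eqref{eq-N}. Suppose that both hold. Then
\begin{equation}\label{eq-tail}
\sum_{\nu>\mu}\nu^2U_\nu\le\mu^{-\eta}|u_t|,\qquad\text{and hence}\qquad
|u_t|\lesssim\sum_{\nu\le\mu}\nu^2U_\nu\le\mu^{4-\varsigma}g_{\varsigma-2}.
\end{equation}
Therefore $|u|\lesssim\mu^{2\eta+2-\varsigma}g_{\varsigma-2}$. We use the equation, the bound \eqref{eq-taylor} with $k=0$, and $\mu\lesssim M$ to get
\[
|\cL u(Z)|\lesssim\mu^{2\eta+2-\varsigma}h(Z),\qquad
h(Z)=\int\jb y^{-n-1}\bar g_0^{p-1}\bar g_{\varsigma-2}\,dy,
\]
where the bars now refer to $Z'=Z+(0,y/M)$.

By \eqref{eq-H}, $\|U_\nu\|_{Y_{pr'}}\lesssim A\nu^{-\varsigma}$. Bernstein's inequality gives $\|g_{\varsigma-2}\|_{Y_q}\lesssim A$ for $1/q=1/(pr')-2\de/n$. This number is positive, as $pr'<4$ and $n\ge8$. It follows that $\|h\|_{Y_{pr'}}\lesssim A^p$. If the third condition in \eqref{eq-E} fails, then $|\cN|\lesssim\mu^{2p\eta-\beta s}h^p$, which is again acceptable by \eqref{eq-disp}. It remains to estimate the contribution of $1_E\cN$.

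\textbf{Choice of scale.} Put
\[
\Gamma_\la=\la^{-1}\sum_{\nu\le\la}\nu^3U_\nu,\qquad\text{so that}\qquad
\la^2U_\la\le\Gamma_\la\le\la^{2-\varsigma}g_\varsigma,\quad\Gamma_\la\le2\Gamma_{2\la}.
\]
For $Z\in E$, let $\la(Z)$ be the largest $\la\le\mu$ with $\Gamma_\la\ge\mu^{-\eta}|u_t|$. It exists by \eqref{eq-tail}, and $\la(Z)<\mu$ by \eqref{eq-E}. On the set $E_\la$ where $\la(Z)=\la$, we have
\begin{equation}\label{eq-Ela}
|u_t|\approx\mu^\eta\Gamma_\la,\qquad
\sum_\nu\nu^2\min(1,\nu/\la)U_\nu\lesssim\mu^{-\eta}(\log\mu)|u_t|.
\end{equation}

Tile $\R^{1+n}$ by cells $\mathcal C$, each the product of an interval of length $\la^{-2}$ and a cube of side $\la^{-1}$. The function $\Gamma_\la$ is comparable to a constant on each cell. Fix a cell for which $S=E_\la\cap\mathcal C$ is not empty. By \eqref{eq-E} and \eqref{eq-Ela}, there is $B>0$ such that
\[
|u_t|\approx|\Delta u|\approx B,\qquad|u|\lesssim B\rho^2\qquad\text{on }S.
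\]
By \eqref{eq-taylor} and \eqref{eq-Ela}, for $Z,Z'\in S$ and $|\alpha|\le2$,
\begin{equation}\label{eq-quad}
|\partial^\alpha(u-\cT^2_Z)(Z')|\le o(1)B|Z-Z'|^{2-|\alpha|},
\end{equation}
where $o(1)\to0$ uniformly as $\mu\to\infty$. In particular, there is an index $j$ with $|\partial_j^2u|\gtrsim B$ on all of $S$.

\textbf{The set $S$ is sparse.} If two points of $S$ have the same $x$, then their times differ by $O(\rho^2)$, by \eqref{eq-quad}. For $R\ge\rho$, let $S_R=S\cap\{|\nabla u|\le BR\}$. Suppose that $Z$ and $Z+(\tau,ye_j)$ lie in $S_R$, and let $d=|\tau|^{1/2}+|y|$. Applying \eqref{eq-quad} to $\partial_ju$ and then to $u$, we get
\begin{align*}
B|y|\lesssim|y\,\partial_j^2u(Z)|&\lesssim BR+o(1)Bd,\\
B|\tau|&\lesssim B\rho^2+BR|y|+y^2|\partial_j^2u(Z)|+o(1)Bd^2 .
\end{align*}
Hence $d^2\lesssim R^2+Rd+o(1)d^2$, that is, $d\lesssim R$. By Fubini's theorem,
\begin{equation}\label{eq-SR}
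|S_R|\lesssim\rho^2\min(R,\la^{-1})\la^{1-n}.
\end{equation}

Let $\mathcal A_\rho$ be the average over spatial balls of radius $\rho$. We claim that if $Z\in S$, $R\ge\rho$ and $|\nabla u(Z)|\ge BR/2$, then
\begin{equation}\label{eq-thin}
\mathcal A_{2\rho}1_S(Z)\lesssim\frac\rho R\log\Big(2+\frac R\rho\Big).
\end{equation}
Let $e$ be a unit vector, and suppose that $Z+(0,ye)\in S$ with $|y|\le2\rho$. By \eqref{eq-quad}, $|y(a_1+a_2y)|\lesssim B\rho^2$, where $a_1=\partial_eu(Z)$ and $a_2=\frac12\partial_e^2u(Z)$. One of the numbers $|a_1+a_2y|$ and $|a_2y|$ is at least $|a_1|/2$. So $y$ lies within $O(B\rho^2/|a_1|)$ of a root of $y(a_1+a_2y)$. In polar coordinates, the left side of \eqref{eq-thin} is thus at most $C\int_{|e|=1}\min(1,B\rho/|\partial_eu(Z)|)\,de$. This proves the claim.

We combine \eqref{eq-SR} and \eqref{eq-thin} for $R=\rho,2\rho,4\rho,\dots$, and obtain
\begin{equation}\label{eq-sparse}
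\|\mathcal A_\rho1_S\|_{L^2(\R^{1+n})}^2\lesssim\int_S\mathcal A_{2\rho}1_S\lesssim(\log\mu)^2(\rho\la)^3|\mathcal C|.
\end{equation}

\textbf{Integration in time.} Let $\cN_\la=\Pi\tP_\mu(1_{E_\la}\cN)$. Up to a rapidly decaying error, the kernel of $\Pi\tP_\mu$ is bounded by that of $C\mu^{n\eta}\mathcal A_\rho$. On $E_\la$ we have $|\cN|\lesssim(\mu^{\eta-2}\Gamma_\la)^p$. The spatial $\rho$-neighborhoods of the cells overlap $O(\mu^{n\eta})$ times. Let $J$ be a time interval of the tiling, let $t_J\in J$, and let $r'\le q\le2$. By \eqref{eq-sparse} and H\"older's inequality,
\begin{equation}\label{eq-Nla}
\begin{aligned}
\|\cN_\la\|_{L^q(J\times\R^n)}&\lesssim\mu^{C\eta-2p}(\la/\mu)^{\frac32}\|\Gamma_\la^p\|_{L^q(J\times\R^n)}\\
&\lesssim\mu^{C\eta}(\la/\mu)^{2p+\frac32}\la^{-\beta s+\frac n{r'}-\frac nq-\frac2q}A^p\jb{t_J}^{-p\de}.
\end{aligned}
\end{equation}
In the last step we used $\Gamma_\la^p\le\la^{2p-\beta s}H$, the bound \eqref{eq-H}, and the fact that $\Gamma_\la$ is comparable to a constant on each cell.

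For the intervals $J$ at distance at least $\la^{-2}$ from $t$, use \eqref{eq-disp} and \eqref{eq-Nla} with $q=r'$. Their total contribution to $\|\cG\cN_\la(t)\|_{L^r}$ is at most
\[
C\mu^{C\eta}(\la/\mu)^{2p+\frac32}\la^{-\beta s}A^p\jb t^{-\de}.
\]
For the remaining intervals, take $q=2(n+1)/(n+2)$ and put $\de_1=n/(2n+2)=1/q'$. The dispersive estimate from $L^q$ to $L^{q'}$ and Bernstein's inequality give
\[
\|e^{i\tau\Delta}\cN_\la(t')\|_{L^r}\lesssim\mu^{\de-\de_1}\min(\mu^2,|\tau|^{-1})^{\de_1}\|\cN_\la(t')\|_{L^q}.
\]
H\"older's inequality in time loses only a logarithm of $\mu$. By \eqref{eq-Nla}, these intervals contribute at most
\[
C\mu^{C\eta}(\la/\mu)^{2p+\frac32-\de+\de_1}\la^{-\beta s+2\de-2}A^p\jb t^{-\de}.
\]
By \eqref{C1}, $2p+\frac32-\de+\de_1>2p+1-\frac1{2n+2}>\beta s$. So both contributions are $O(\mu^{C\eta-\beta s}A^p\jb t^{-\de})$. Summing over $\la<\mu$ completes the proof.
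\end{proof}

\section{Proof of Theorem \ref{thm-main}}

Since $m>m_c$ is equivalent to $n/2-n/m>s_c$, Theorem \ref{thm-main} follows from the next statement. The numbers $p_\pm$ are the roots of $2p^2-(n-4)p+n-2=0$, which is the equation $s_c=p+3$.

\begin{thm}\label{thm-mainv2}
Let $n\ge8$, $p\ge p_{H^1}$ and $m_c<m\le\infty$. On any interval containing $0$, the problem \eqref{eq-NLS} has at most one solution in $L^\infty_t(L^2\cap L^m)$.
\begin{enumerate}
\item Suppose $n/2-n/m<p+3$ and $u_0\in\mathcal S$. For small $\ep$, there is a solution $u\in L^\infty(\R;L^2\cap L^m)$. It is continuous in $L^2$, scatters in $L^2$, and satisfies $\|u(t)\|_{L^m}\lesssim\ep\jb t^{-\de}$.
\item Suppose $n/2-n/m>p+3$ and $F$ is not algebraic. Let $u_0\in\mathcal S$ be real and radial, with a simple zero on some sphere. Then there is no solution in $L^\infty([0,T];L^2\cap L^m)$, for any $\ep,T>0$.
\end{enumerate}
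\end{thm}

\subsection{Regularity}
The following proposition needs no relation between $m$ and $p+3$.

\begin{prop}\label{prop-reg}
Let $u_0\in\mathcal S$ and $u(0)=\ep u_0$.
\begin{enumerate}
\item Suppose that $\cL u=\Pi F(u)$ on $\R^{1+n}$ and $\|u\|_{Y_r}+\|u\|_{Y_m}\le a$, where $\ep\le a\ll1$. Then $\|u\|_\sigma\lesssim\ep+a^p$ for every $\sigma<p+2$.
\item Suppose that $u\in L^\infty((-T,T);L^2\cap L^m)$ solves \eqref{eq-NLS}, and let $\chi\in C_c^\infty((-T,T))$. Then $\|\chi u\|_\sigma<\infty$ for every $\sigma<p+2$. Moreover, $\|Q_\mu(\chi u)\|_{Y_r}\lesssim\mu^{-\sigma'}$ for some $\sigma'>p+2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{eq-disp} and \eqref{eq-holder}, $\|u\|_{Y_r}\lesssim\ep+a^p$. Applied to a difference of translates, the same estimates give $\|u(t,x+y)-u(t,x)\|_{Y_r}\lesssim\ep|y|$, as $a$ is small. Hence $\|P_\mu u\|_{Y_r}+\|\tP_\mu u\|_{Y_r}\lesssim\ep/\mu$. With \eqref{eq-ell2} for $q=r'$, this proves the assertion for $\sigma=2-2\de$.

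Suppose that it holds for some $\sigma\in[2-2\de,p+2)$, so that \eqref{eq-hyp} holds with $A\lesssim a$. Let
\begin{equation}\label{eq-step}
\sigma<\sigma'<\min(\beta\sigma,\ \sigma+2-2\de,\ p+3-\de),
\end{equation}
and put $\sigma_1=\sigma'-2+2\de\in(0,\sigma)$. We will show that
\begin{equation}\label{eq-Qu}
\|Q_\mu u\|_{Y_r}\lesssim(\ep+a^p)\mu^{-\sigma'}.
\end{equation}
Write $\sigma_1=s+b$ with $0<s\le2p$ and $0\le b\le2\de$. Then \eqref{eq-ell2} and \eqref{eq-chainQ} give the required bound for $(1-\tP_\mu)Q_\mu u$.

The remaining part is $w_\mu=\tP_\mu Q_\mu u$. To find its initial value, set $G=\Pi F(u)$ and write
\[
\tP_\mu u=\tP_\mu\Big[e^{it\Delta}\big(\ep u_0-\Delta^{-1}G(0)\big)+\Delta^{-1}G(0)+\cG\big(G-G(0)\big)\Big].
\]
We apply $Q_\mu$, which kills the second term, and evaluate at $t=0$. Duhamel's formula for $w_\mu$ then reads
\begin{equation}\label{eq-w}
\begin{aligned}
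w_\mu={}&e^{it\Delta}P_\mu\big(\ep u_0-\ep^p\Delta^{-1}\Pi F(u_0)\big)+e^{it\Delta}e_\mu\\
&+\cG\Pi\tP_\mu\big(F'(u)Q_\mu u\big)+\cG\Pi\tP_\mu R_\mu .
\end{aligned}
\end{equation}
Here $e_\mu$ has frequency about $\mu$, and for all $q$ and $N$,
\begin{equation}\label{eq-e}
\|e_\mu\|_{L^q}\lesssim\int_\R\jb{\mu^2t}^{-N}\|\tP_\mu[F(u(t))-F(u(0))]\|_{L^q}\,dt .
\end{equation}

We estimate the four terms of \eqref{eq-w} in $Y_r$. The first is $O(\ep\mu^{-\sigma'})$ by Lemma \ref{lem-key}, as $\sigma'<p+3-\de$.

For the same reason, we can write $\sigma_1=s+b$ with $0<s\le p+1$ and $0\le b\le\de$. By \eqref{eq-chainM} and Bernstein's inequality,
\[
\|e^{it\Delta}e_\mu\|_{L^r}\lesssim\mu^\de\|e_\mu\|_{L^2}\lesssim a^p\mu^{2\de-2-\sigma_1}=a^p\mu^{-\sigma'}.
\]
The choice $b=0$ and $s=\min(\sigma_1,p+1)$ gives $\|e_\mu\|_{L^{r'}}\lesssim a^p\mu^{-\sigma'}$, which supplies the decay for $|t|\ge1$. So the second term is $O(a^p\mu^{-\sigma'})$.

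The fourth term obeys the same bound, by Lemma \ref{lem-comm}. The third is at most $Ca^{p-1}\|Q_\mu u\|_{Y_r}$, which is finite and can be absorbed. This proves \eqref{eq-Qu}.

If also $\sigma'<p+2$, write $\sigma_1=s+b$ with $0<s\le p$ and $0\le b\le2\de$. By \eqref{eq-ell1}, \eqref{eq-chainP} and \eqref{eq-Qu},
\[
\|P_\mu u\|_{Y_r}\le\|P_\mu Q_{\le\mu/4}u\|_{Y_r}+\sum_{\nu\ge\mu/2}\|P_\mu Q_\nu u\|_{Y_r}\lesssim(\ep+a^p)\mu^{-\sigma'}.
\]
Thus the assertion holds for $\sigma'$. Finitely many steps reach any $\sigma<p+2$.

(2) We repeat the argument for $v=\chi u$, with constants depending on $u$ and $\chi$. In place of smallness we use Gronwall's inequality with the integrable kernel $|t|^{-\de}$. Since $\cL v=\chi F(u)+i\chi'u\in L^\infty_t(L^{r'}+L^2)$, the first step gives $\|\chi u\|_{2-2\de}<\infty$ for every $\chi$.

For the inductive step, let $J\subset(-T,T)$ be a compact interval containing $0$, and take $\chi=1$ on an open interval $I\supset J$. Then
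\[
\cL v=F(v)+G_0,
\]
where $G_0\in L^\infty_t(L^{r'}+L^2)$ has compact support in time and vanishes on $I$. All time convolutions used above have kernels which decay rapidly outside $|t|\lesssim\mu^{-2}$. Hence $G_0$ changes \eqref{eq-ell1}, \eqref{eq-ell2} and \eqref{eq-w}, for $t\in J$, only by terms that are $O(\mu^{-N})$ in $L^r$ for every $N$. Lemmas \ref{lem-chain} and \ref{lem-comm} apply to $v$.

We conclude that $\|Q_\mu v(t)\|_{L^r}\lesssim\mu^{-\sigma'}$ on $J$, for $\sigma'$ as in \eqref{eq-step}. The same holds for $P_\mu v$ if $\sigma'<p+2$. The first bound says that $u$ is locally of H\"older--Zygmund class $\sigma'/2$ in the interior of $J$, with values in $L^r$. So both bounds hold on $\R$ for $\tilde\chi u$, whenever $\tilde\chi$ is smooth and supported in that interior. As $J$ is arbitrary, the induction proceeds. For the last assertion, note that the upper limit in \eqref{eq-step} exceeds $p+2$ when $\sigma$ is close to $p+2$.
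\end{proof}

\subsection{Existence}
Assume $n/2-n/m<p+3$. Since
\[
\frac n2-\frac n{2p}=\frac{(p-1)s_c+2}p<p+3,
\]
we may increase $m$ so that $m\ge2p$. Taking $\de$ close enough to $1$, we find $\sigma<p+2$ with $n/r-n/m<\sigma$. By Bernstein's inequality,
\[
\|u\|_*:=\|u\|_{Y_r}+\|u\|_{Y_m}\lesssim\|u\|_\sigma .
\]
Let $a=C_0\ep$, with $C_0$ large and then $\ep$ small. For $M<\infty$, consider
\begin{equation}\label{eq-trunc}
u=\ep e^{it\Delta}u_0+\kappa\,\cG P_{\le M}F(u),\qquad0\le\kappa\le1 .
\end{equation}
By Proposition \ref{prop-reg}, any solution with $\|u\|_*\le a$ satisfies $\|u\|_*\le a/2$ and $\|u\|_\sigma\lesssim\ep$.

Such a solution exists for $\kappa=0$. Given one for some $\kappa$, we seek a solution for $\kappa'$ in the form $u+v$, where
\[
v=\cG P_{\le M}\big(\kappa'F(u+v)-\kappa F(u)\big).
\]
For functions with spatial frequencies $|\xi|\le2M$, we have $\|v\|_*\le C_M\|v\|_{Y_r}$. On the ball $\|v\|_{Y_r}\le a/(2C_M)$ of such functions, the right side has Lipschitz constant $Ca^{p-1}\le1/2$, by \eqref{eq-disp} and \eqref{eq-holder}. It maps this ball to itself if $|\kappa'-\kappa|\le c/C_M$. Thus there is a solution for $\kappa'$ with $\|u+v\|_*\le a$. After finitely many steps we obtain a solution $u_M$ of \eqref{eq-trunc} with $\kappa=1$, such that $\|u_M\|_*\le a$ and $\|u_M\|_\sigma\lesssim\ep$.

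For dyadic $M<M'$, the estimates \eqref{eq-disp}, \eqref{eq-holder} and \eqref{eq-chainP}, with $b=0$ and a small $s>0$, give
\[
\|u_M-u_{M'}\|_{Y_r}\le\tfrac12\|u_M-u_{M'}\|_{Y_r}+CM^{-s}.
\]
So $u_M$ converges in $Y_r$ to a solution $u$ of \eqref{eq-NLS}, and $\|u\|_*\le a$. Since $r\le2p\le m$ and $p\de>1$, we have $F(u)\in L^1(\R;L^2)$. Hence $u$ is bounded and continuous in $L^2$, and $e^{-it\Delta}u(t)$ converges in $L^2$ as $t\to\pm\infty$.

\subsection{Uniqueness}
Let $u$ and $v$ be two solutions in $L^\infty_t(L^2\cap L^m)$. For $t>0$, the estimates \eqref{eq-disp} and \eqref{eq-holder} give
\[
\|(u-v)(t)\|_{L^r}\lesssim\int_0^t(t-t')^{-\de}\|(u-v)(t')\|_{L^r}\,dt' .
\]
As $\de<1$, Gronwall's inequality shows that $u=v$. Negative times are treated in the same way.

\subsection{Nonexistence}
Assume the hypotheses of Theorem \ref{thm-mainv2}(2), and suppose that a solution $u$ exists on $[0,T]$. After scaling and renaming $u_0$, we may assume that $\ep=1$ and that the simple zero is on $|x|=1$. Since $u_0$ is real, the formula $u(-t)=\overline{u(t)}$ extends the solution to $[-T,T]$.

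Let $v=\chi u$, where $\chi\in C_c^\infty((-T,T))$ equals $1$ near $0$. We use \eqref{eq-w} for $v$, with $\Pi=1$, at the time $t=1/(2\mu)$. As in the proof of Proposition \ref{prop-reg}, it holds up to a rapidly decaying error. We claim that every term, except the one containing $F(u_0)$, is $o(\mu^{n/2-p-3})$ in $L^\infty$.

The left side is $O(\mu^{n/m})$ by Bernstein's inequality, and $n/m<n/2-p-3$. The term $e^{it\Delta}P_\mu u_0$ decays rapidly. By Proposition \ref{prop-reg}, $v$ satisfies \eqref{eq-hyp} for every $\sigma<p+2$. So \eqref{eq-e} and \eqref{eq-littleo} give
\[
\|e^{it\Delta}e_\mu\|_{L^\infty}\lesssim\mu^{n/2}\|e_\mu\|_{L^2}=o(\mu^{n/2-p-3}).
\]
With $\sigma'>p+2$ as in Proposition \ref{prop-reg}(2), we have
\[
\|\cG\tP_\mu(F'(v)Q_\mu v)(t)\|_{L^\infty}\lesssim\mu^{n/r}t^{1-\de}\mu^{-\sigma'}\lesssim\mu^{n/2-1-\sigma'}.
\]
Finally, Lemma \ref{lem-comm} bounds the last term of \eqref{eq-w} by $C\mu^{n/2-\de-\sigma''}$ for any $\sigma''<\beta(p+2)$. By \eqref{C2}, we can take $\de+\sigma''>p+3$. This proves the claim, and therefore
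\[
\|e^{it\Delta}\Delta^{-1}P_\mu F(u_0)\|_{L^\infty}=o(\mu^{n/2-p-3}),\qquad t=\frac1{2\mu}.
\]

Let $b\in C_c^\infty(\R^n)$ be radial, equal to $1$ on the unit sphere, and supported close to it. The symbol of $P_\mu$ equals $1$ on $|\xi|=\mu$. So $b(D/\mu)$ is the composition of $\mu^2\Delta^{-1}P_\mu$ with an operator that is uniformly bounded on $L^\infty$. It follows that
\begin{equation}\label{eq-contra}
\Lambda_\mu:=\big[e^{i\Delta/2\mu}b(D/\mu)F(u_0)\big](0)=o(\mu^{n/2-p-1}).
\end{equation}

On the other hand, the formula for the Schr\"odinger kernel gives
\[
\Lambda_\mu=c_n\mu^{n/2}\int e^{i\mu|y|^2/2}b_\mu(y)F(u_0(y))\,dy,\qquad b_\mu=e^{-i\Delta/2\mu}b,
\]
with $c_n\ne0$. Here $b_\mu\to b$ in $\mathcal S$, and $b_\mu$ decays rapidly in $\mu$ away from the support of $b$. Put $z=(|y|^2-1)/2$. Near $z=0$ we have $u_0=\pm z\,\omega(z)$, with $\omega$ smooth and positive. Up to a rapidly decaying error, the integral is therefore
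\[
e^{i\mu/2}\int_\R e^{i\mu z}F(\pm z)\,\omega_\mu(z)\,dz,
\]
where the $\omega_\mu$ are bounded in $C_c^\infty$ and $\omega_\mu(0)$ has a nonzero limit.

The restriction of $F$ to $\R$ is real and homogeneous of degree $p$, and it is not a polynomial. So, on each half-line, its Fourier transform is a nonzero multiple of $|\xi|^{-p-1}$. The last integral thus equals $c\,\omega_\mu(0)\mu^{-p-1}+O(\mu^{-p-2})$ with $c\ne0$. Hence $|\Lambda_\mu|\gtrsim\mu^{n/2-p-1}$ for large $\mu$. This contradicts \eqref{eq-contra}, and completes the proof of Theorem \ref{thm-mainv2}.

\section{Appendix: Semi-algebraic functions}

We say that $f$ has \emph{complexity at most $D$} if $f=P\,1_\Omega$, where $P$ is a complex polynomial of degree at most $D$, and $\Omega\subset[-1,1]^n$ is defined by at most $D$ polynomial inequalities of degree at most $D$.

We use two known facts. First, the integral of a bounded semi-algebraic function over a bounded semi-algebraic set, both depending semi-algebraically on parameters, is a function of the parameters that is definable in the o-minimal structure $\R_{\mathrm{an},\exp}$ \cite{CLR,CM}. Second, given a definable family of real functions $g$ of one variable and an integer $K$, there is a number $C$ with the following property. For each $g$ one can remove at most $C$ points from $\R$ so that, on each remaining interval, $g$ is $C^K$ and $g,g',\dots,g^{(K)}$ are monotone and do not change sign. This follows from smooth cell decomposition; see \cite[Section 4]{DM}.

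\begin{lem}\label{lem-tame}
Let $f$ have complexity at most $D$, with $|f|\le1$. Let $g(\rho)$ be either $f(x+\rho e_j)$, or the mean of $f(x+\rho\omega)$ over $|\omega|=1$. For every $K$ there is a set $B\ni0$ of at most $C$ points such that
\[
|g^{(k)}(\rho)|\le C\operatorname{dist}(\rho,B)^{-k},\qquad\rho\notin B,\quad0\le k\le K,
\]
where $C$ depends only on $n$, $D$ and $K$.
\end{lem}

\begin{proof}
By the first fact, the real and imaginary parts of $g$ belong to a definable family, whose parameters are $x$ and the coefficients of the polynomials. So we may assume that $g$ is real. Let $B$ consist of $0$ and the points given by the second fact, and let $d=\operatorname{dist}(\rho,B)$. On one of the intervals $(\rho-d,\rho]$ and $[\rho,\rho+d)$, the function $g^{(k)}$ has constant sign and $|g^{(k)}|\ge|g^{(k)}(\rho)|$. On that interval, a $k$-th difference of $g$ with step $d/(k+1)$ has modulus at least $|g^{(k)}(\rho)|(d/(k+1))^k$. Its modulus is at most $2^k$, since $|g|\le1$.
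\end{proof}

\begin{thebibliography}{99}

\bibitem{BGZZ} S. Basu, S. Guo, R. Zhang and P. Zorin-Kranich, A stationary set method for estimating oscillatory integrals, arXiv:2103.08844.

\bibitem{BM} G. Bourdaud and Y. Meyer, Fonctions qui op\`erent sur les espaces de Sobolev, \emph{J. Funct. Anal.} 97 (1991), 351--360.

\bibitem{CDW} T. Cazenave, F. Dickstein and F. B. Weissler, Non-regularity in H\"older and Sobolev spaces of solutions to the semilinear heat and Schr\"odinger equations, \emph{Nagoya Math. J.} 226 (2017), 44--70.

\bibitem{CN} T. Cazenave and I. Naumkin, Local existence, global existence, and scattering for the nonlinear Schr\"odinger equation, \emph{Commun. Contemp. Math.} 19 (2017), 1650038.

\bibitem{CW} T. Cazenave and F. B. Weissler, The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$, \emph{Nonlinear Anal.} 14 (1990), 807--836.

\bibitem{CM} R. Cluckers and D. J. Miller, Stability under integration of sums of products of real globally subanalytic functions and their logarithms, \emph{Duke Math. J.} 156 (2011), 311--348.

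\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, Nature log-analytique du volume des sous-analytiques, \emph{Illinois J. Math.} 44 (2000), 884--888.

\bibitem{DM} L. van den Dries and C. Miller, Geometric categories and o-minimal structures, \emph{Duke Math. J.} 84 (1996), 497--540.

\bibitem{FH} D. Fang and Z. Han, On the well-posedness for NLS in $H^s$, \emph{J. Funct. Anal.} 264 (2013), 1438--1455.

\bibitem{Kato} T. Kato, On nonlinear Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 46 (1987), 113--129.

\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations, \emph{Invent. Math.} 227 (2022), 247--413.

\bibitem{NO} M. Nakamura and T. Ozawa, Low energy scattering for nonlinear Schr\"odinger equations in fractional order Sobolev spaces, \emph{Rev. Math. Phys.} 9 (1997), 397--410.

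\bibitem{Pecher} H. Pecher, Solutions of semilinear Schr\"odinger equations in $H^s$, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 67 (1997), 259--296.

\bibitem{PT} B. Pineau and M. A. Taylor, On the optimal Sobolev threshold for evolution equations with rough nonlinearities, arXiv:2505.14966.

\bibitem{Pinsky} M. A. Pinsky, Pointwise Fourier inversion and related eigenfunction expansions, \emph{Comm. Pure Appl. Math.} 47 (1994), 653--681.

\bibitem{SW} K. Shao and C. Wang, Global solutions with small initial data to semilinear wave equations with energy supercritical powers, arXiv:2211.01594.

\bibitem{Strauss} W. A. Strauss, Nonlinear scattering theory at low energy, \emph{J. Funct. Anal.} 41 (1981), 110--133.

\bibitem{Str} R. S. Strichartz, Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations, \emph{Duke Math. J.} 44 (1977), 705--714.

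\bibitem{Taylor} M. E. Taylor, Short time behavior of solutions to linear and nonlinear Schr\"odinger equations, \emph{Canad. J. Math.} 60 (2008), 1168--1200.

\bibitem{Tsu} Y. Tsutsumi, Global strong solutions for nonlinear Schr\"odinger equations, \emph{Nonlinear Anal.} 11 (1987), 1143--1154.

\end{thebibliography}

\end{document}
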